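# Point Identification of Strategic Network Formation Models with Fixed Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies pairwise stable networks in which the surplus from a link depends on covariates, common friends, and agent fixed effects. We show that the covariate coefficients and the transitivity effect are point identified from one spatial network with bounded expected degrees, under arbitrary equilibrium selection. The shock distribution may be unknown apart from an exponential lower tail, provided that the fixed effects satisfy an overlap condition. If the distribution is known, the fixed effects can be any bounded array. The argument is one of "identification at infinity": links between distant agents escape strategic interaction and serve as repeated measurements of the fixed effects. We give consistent estimators. With logistic shocks and a finite linking range, our estimator is root-$n$ consistent and asymptotically normal. We also show that point identification can fail in networks of fixed size with bounded covariates.

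## 1 Introduction

This paper asks whether a taste for transitivity can be measured from one observed network when agents also differ in unobserved sociability. There are $n$ agents. Each pair $\{i,j\}$, called a dyad, has a link indicator $Y_{ij}$, and the network is pairwise stable with transfers:

$$Y_{ij}=\mathbf 1\{Z_{ij}'\beta+g(C_{ij})+A_i+A_j\ge \epsilon_{ij}\},\qquad C_{ij}=\sum_{k\ne i,j}Y_{ik}Y_{jk}.\tag{1.1}$$

The econometrician observes the links and the covariates $Z_{ij}$, but not the fixed effects $A_i$ or the shocks $\epsilon_{ij}$. The function $g$, with $g(0)=0$, is the benefit from common friends. The parameter of interest is $\theta:=(\beta,\gamma)$, where $\gamma:=g(1)$. In the usual specifications $g$ is $\gamma$ times a known function, such as the indicator of a common friend, so $\gamma$ determines $g$. The system (1.1) generally has many solutions, and we do not restrict which one is observed.

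Most of the literature treats the two sources of dependence separately. For $g\equiv0$, Charbonneau (2017) and Graham (2017) remove the fixed effects by conditioning in logit models, while Gao (2020) and Candelaria (2020) allow an unknown shock distribution. Mele (2017), de Paula, Richards-Shubik and Tamer (2018), and Sheng (2020) study strategic models without fixed effects. Leung (2019) and Leung and Moon (2019) provide limit theory for one spatial network under restrictions on the strength of interaction and on selection. Gao and Li (2026) base finite-sample inference on restrictions that hold in every equilibrium.

Less is known when both are present. Graham (2016), Dano, Graham and Sbai Sassi (2026), and Gao and Niu (2026) use several waves of the network. For one cross section, Pelican and Graham (2020) test for the absence of strategic interaction. The closest work is Gao, Li and Xu (2026), henceforth GLX, who describe the combination as an open problem. They derive an outer identified set when the shock distribution is unknown, and obtain point identification under logistic shocks and further conditions. To our knowledge, point identification in sparse networks has not been established either without a parametric shock distribution or under unrestricted selection. Appendix A compares our approach with theirs.

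We establish both at once. Our starting point is the idea of Dobronyi, Ouyang and Yang (2023) for dynamic binary panels, which builds on Chamberlain (1986) and Heckman (1990). They send the covariate of an intermediate period to infinity. That period then transmits no state dependence, and the outcomes on either side can be compared as in the static model of Manski (1987). In (1.1), dependence is transmitted through triangles, so we send to minus infinity the indices of the dyads that could complete one. Tamer (2003) uses extreme covariates in a related way in entry games.

Unlike a panel, a network offers no second observation on the same dyad. Our main step is to construct one. A path of three long ties joining $i$ to $j$ behaves like an independent logit observation with effect $A_i+A_j$, even if the shocks are not logistic. Several such paths reveal moments of the latent index jointly with the outcome of the local game.

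Section 2 presents the identification results and Section 3 the estimators, whose asymptotic properties are derived in Section 4. Section 5 verifies all conditions in spatial networks, and Section 6 concludes. The proofs are in the Supplementary Appendix.

**Notation.** For a dyad $e=\{i,j\}$, let $\zeta_e:=Z_e'\beta$, $u_e:=\zeta_e+A_i+A_j$ and $t_e:=\exp(u_e)$. A dyad known to be infeasible has $\zeta_e=-\infty$ and is never linked. Outside Section 5 and Appendix D, covariates and fixed effects are nonrandom arrays that may change with $n$. The vector $\beta$, the function $g$ and the shock CDF $F$ do not change. We write $\Lambda$ for the logistic CDF. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants that do not depend on $n$ or on the agents involved. "W.p.a.1" means with probability approaching one.

## 2 Identification

We first describe the argument informally. Take three agents who are far from everyone else, and number their dyads $1,2,3$. If none of these dyads has an outside common friend, (1.1) reduces to

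$$Y_e=\mathbf 1\{u_e+\gamma Y_fY_{f'}\ge\epsilon_e\},\qquad \{e,f,f'\}=\{1,2,3\}.\tag{2.1}$$

This system can have several solutions. Nevertheless, like the number of entrants in Bresnahan and Reiss (1990), the indicator $T:=\mathbf 1\{Y_1+Y_2+Y_3=2\}$ is the same in all of them. Its mean is $Q(u;\gamma)$, where

$$Q(u;r):=P\big(\epsilon_e\le u_e\text{ for at least two }e,\text{ and }\epsilon_e>u_e+r\text{ for at least one }e\big).\tag{2.2}$$

The function $Q$ is strictly decreasing in $r$. The obstacle is that $u=(u_1,u_2,u_3)$ contains three fixed effects.

A *detour* $s$ for the dyad $e=\{i,j\}$ is a path $i,k,l,j$ through two other agents. Define the indicators that only its outer links form, and that only its middle link forms:

$$O_s:=Y_{ik}(1-Y_{kl})Y_{lj},\qquad M_s:=(1-Y_{ik})Y_{kl}(1-Y_{lj}).$$

Let $\Delta_s:=Z_{ij}+Z_{kl}-Z_{ik}-Z_{lj}$ and $\omega_s(b):=\exp(\Delta_s'b)$. If the three dyads of the path have very negative indices, they rarely have common friends, and only the lower tail of $F$ matters. When this tail is exponential, $A_k+A_l$ cancels and

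$$\mathbb E[\omega_s(\beta)O_s]\approx t_e\,\mathbb E[M_s].\tag{2.3}$$

A *probe* of order $m$ consists of a *core*, which is a single dyad or a triangle, and $m$ detours for each core dyad. Its intermediate agents are distinct from one another and from the core agents, and its dyads are feasible. We identify a probe with its set of dyads $H$. The only triangle that can lie inside $H$ is its core.

Let $P$ be a polynomial in the core variables $t_e$, of degree at most $m$ in each. Define the statistic $\hat P_H(b)$ by making the following substitution in every monomial, for every core dyad $e$ and its detours $s=1,\dots,m$:

$$t_e^{\,q}\ \longmapsto\ \prod_{s\le q}\omega_s(b)O_s\prod_{s>q}M_s,\qquad q=0,\dots,m.$$

In particular, $\hat 1_H$ is the product of all the $M_s$. Let $W$ be an outcome of the core whose mean in isolation is $q_W(u)$. Thus $q_1=1$, $q_Y=F(u)$ for the link of a dyad core, and $q_T=Q(u;\gamma)$. Multiplying (2.3) over detours gives our identification equation

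$$\mathbb E[W\hat P_H(\beta)]\approx\rho(H)\,q_W(u)\,P(t),\qquad \rho(H):=\prod_{\text{detours}}\{1-F(u_{ik})\}F(u_{kl})\{1-F(u_{lj})\}.\tag{2.4}$$

The factor $\rho(H)$ depends on neither $W$ nor $P$. We can therefore weight observations by any polynomial in the unobserved $t$.

To control the error in (2.4), define the *size* and the *exposure* of a probe by

$$\pi(H):=\prod_{\text{detours}}\exp(\zeta_{kl}),\qquad \eta(H):=\sum_{\triangle}\ \prod_{f\in\triangle\setminus H}\exp(\zeta_f).$$

The sum is over all triangles, viewed as sets of three dyads, that meet $H$ and are not contained in $H$. Neither quantity involves the fixed effects or the realized network.

A *family* $\mathcal H$ is a collection of probes with the same kind of core and the same order, selected from the covariates, no two of which share a dyad. Put

$$N(\mathcal H):=\sum_{H\in\mathcal H}\pi(H),\qquad \eta(\mathcal H):=\frac1{N(\mathcal H)}\sum_{H\in\mathcal H}\pi(H)\eta(H).$$

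The family is *admissible* if, as $n\to\infty$:

- its core covariates $Z_e$ and its contrasts $\Delta_s$ stay uniformly bounded;
- $N(\mathcal H)\to\infty$ and $\eta(\mathcal H)\to0$;
- either $F=\Lambda$, or the largest $\zeta_f$ among its detour dyads tends to $-\infty$.

Let $\nu_{\mathcal H}$ be the distribution of the core index vector $u$ when a probe is drawn with probability proportional to $\rho(H)$.

**Assumption A.** For a known constant $K>0$:

**A1.** The shocks are i.i.d. Their CDF $F$ is continuous and strictly increasing on $\mathbb R$, and $F(u)/\exp(u)\to1$ as $u\to-\infty$.

**A2.** The network satisfies (1.1) almost surely.

**A3.** $|A_i|\le K$, $\zeta_e\le K$, $\sup g\le K$ and $|\gamma|<K$.

**A4.** There is an admissible family $\mathcal D$ of dyad probes of order 2 for which the smallest eigenvalue of $N(\mathcal D)^{-1}\sum_{H\in\mathcal D}\pi(H)\tilde\Delta_H\tilde\Delta_H'$ is bounded away from zero, where $\tilde\Delta_H:=\Delta_1-\Delta_2$.

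**A5.** One of the following holds, with a bound on core covariates that does not depend on $m$.

(i) $F$ is known, and for every $m$ there is an admissible family $\mathcal T_1$ of triangle probes of order $m$.

(ii) There are a number $v$, an integer $J$ and a positive function $c(\cdot)$ with the following property. For every even $m$ there are admissible families $\mathcal D_1,\dots,\mathcal D_J$ of dyad probes and $\mathcal T_1,\dots,\mathcal T_J$ of triangle probes, all of order $m$, such that for each $\kappa>0$, each $x\in I:=[v-K,v+K]$ and all large $n$,

$$\max_\ell\nu_{\mathcal D_\ell}(|u-x|<\kappa)\ge c(\kappa),\qquad \max_\ell\nu_{\mathcal T_\ell}\big(\max_e|u_e-v|<\kappa\big)\ge c(\kappa).$$

Assumption A1 includes the scale and location normalizations. Any tail of the form $c_1\exp(c_2u)$ can be brought to this form by rescaling (1.1) and shifting the fixed effects. Logistic, Laplace and complementary log-log shocks are covered, but normal shocks are not.

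Assumption A2 lets selection depend on every shock in the network and on further randomization. Assumption A3 requires the externality to be bounded, but not small. Assumption A4 is a rank condition. Assumption A5(ii) is an overlap condition: an unknown $F$ can be learned only where the latent index takes values. Section 5 derives A4 and A5 from primitive conditions.

With one network, identification is a limiting notion. We call a parameter *identified* if any two sequences of models that satisfy the assumptions, with the same covariates and families, and that differ in this parameter can be told apart from the observed network w.p.a.1.

**Theorem 2.1.** *Under Assumption A, $\theta$ is identified. Under A5(ii), $F$ is also identified on $I$.*

The next result shows that extreme covariates cannot simply be dispensed with, even if there are no fixed effects and infinitely many networks are observed.

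**Theorem 2.2.** *Fix $n\ge5$. Let $F$ be known and satisfy A1, and let $A_i\equiv0$. Let $g=\gamma g_0$, where $\gamma>0$ and $g_0$ is known and strictly increasing, with $g_0(0)=0$ and $g_0(1)=1$. Suppose that all dyads are feasible, that the covariate array $Z$ lies in a compact set, and that an equilibrium is selected uniformly at random. Then every parameter value in some neighborhood of $\theta$ generates, with a suitable selection rule, the same distribution of $Y$ given $Z$.*

Both theorems are proved in Appendix B.

**Remark 2.1.** The cancellation in (2.3) is the alternating-cycle device of Charbonneau (2017) and Graham (2017). The use of polynomials in exponentiated fixed effects comes from the panel logit literature; see Honoré and Weidner (2020) and Dobronyi, Gu and Kim (2021), and Bonhomme (2012) for the general principle. Here these tools apply to non-logistic shocks because long ties see only the tail of $F$.

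## 3 Estimation

The odds of $M_1O_2=1$ against $O_1M_2=1$ are approximately $\exp(\tilde\Delta_H'\beta)$. Accordingly, let $\hat\beta$ maximize the concave function

$$\mathcal L(b):=\sum_{H\in\mathcal D}\big\{M_1O_2\log\Lambda(\tilde\Delta_H'b)+O_1M_2\log\Lambda(-\tilde\Delta_H'b)\big\}.\tag{3.1}$$

By (2.4), the sample counterpart of $\int q_WP\,d\nu_{\mathcal H}$ is

$$\langle W,P\rangle_{\mathcal H}:=\sum_{H\in\mathcal H}W_H\hat P_H(\hat\beta)\Big/\sum_{H\in\mathcal H}\hat 1_H.$$

We use it to build three estimators of $\gamma$. An estimator is set to zero whenever its formula is undefined.

**Unknown $F$.** Honoré and Kyriazidou (2000) match on observed covariates with a kernel. We match on the latent index with Landau's polynomial kernel

$$L_x(t):=\{1-(t-\exp x)^2/\bar t^{\,2}\}^{m/2},\qquad \bar t:=\exp(3K).$$

With $L^*(t):=L_v(t_1)L_v(t_2)L_v(t_3)$, set

$$\hat F_m(x):=\frac{\sum_\ell\langle Y,L_x\rangle_{\mathcal D_\ell}}{\sum_\ell\langle 1,L_x\rangle_{\mathcal D_\ell}},\qquad \hat Q_m:=\frac{\sum_\ell\langle T,L^*\rangle_{\mathcal T_\ell}}{\sum_\ell\langle 1,L^*\rangle_{\mathcal T_\ell}}.$$

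By (2.2), $Q(v,v,v;r)=\varphi(F(v),F(v+r))$, where $\varphi(p,y):=3p^2(1-\max\{p,y\})+\max\{p^3-y^3,0\}$. We invert this relation through

$$\tilde\gamma_m:=-K+\int_{-K}^K\mathbf 1\big\{\varphi(\hat F_m(v),\hat F_m(v+r))>\hat Q_m\big\}\,dr.\tag{3.2}$$

**Known $F$.** No matching is needed. Let $P_{m,r}$ be the Bernstein polynomial on $[0,\bar t]^3$, of degree $m$ in each variable, of the function $t\mapsto Q(\log t;r)$ extended by continuity. Set

$$\check\gamma_m:=-K+\int_{-K}^K\mathbf 1\big\{\langle 1,P_{m,r}\rangle_{\mathcal T_1}>\langle T,1\rangle_{\mathcal T_1}\big\}\,dr.\tag{3.3}$$

**Logistic $F$ and $\gamma\ge0$.** In this case $S:=Y_1Y_2(1-Y_3)$ is also the same in all solutions of (2.1). With $B(t):=(1+t_1)(1+t_2)$, its mean satisfies

$$q_S(u)\,B(t)\,\{1+\exp(\gamma)t_3\}=t_1t_2.\tag{3.4}$$

Hence one family $\mathcal T$ of triangle probes of order 1 gives the closed form

$$\hat\gamma:=\log\frac{\langle 1,t_1t_2\rangle_{\mathcal T}-\langle S,B\rangle_{\mathcal T}}{\langle S,Bt_3\rangle_{\mathcal T}}.\tag{3.5}$$

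None of these estimators requires computing an equilibrium or estimating a fixed effect.

## 4 Asymptotic Properties

### 4.1 Consistency

For (3.5), the following condition replaces A5.

**Assumption B.** $F=\Lambda$, $\gamma\ge0$, and $\mathcal T$ is an admissible family of triangle probes of order 1.

Let $\delta(\mathcal H)$ be the maximum of $|\log\{F(u_f)/(1-F(u_f))\}-u_f|$ over the detour dyads of $\mathcal H$. It is zero when $F=\Lambda$, and tends to zero for every admissible family. Put

$$\lambda(\mathcal H):=N(\mathcal H)^{-1/2}+\eta(\mathcal H)+\delta(\mathcal H).$$

The three terms measure sampling error, interference from the rest of the network, and the error in the tail approximation.

**Theorem 4.1.** *Suppose A1–A4 hold.*

*(i) $\hat\beta-\beta=O_p(\lambda(\mathcal D))$.*

*(ii) Under A5(i), for every $\kappa>0$ and every sufficiently large $m$, $P(|\check\gamma_m-\gamma|>\kappa)\to0$ as $n\to\infty$.*

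*(iii) Under A5(ii), the same holds, with $m$ even, for $\tilde\gamma_m-\gamma$ and for $\hat F_m(x)-F(x)$ at each $x\in I$.*

*(iv) Under Assumption B, $\hat\gamma-\gamma=O_p(\lambda(\mathcal D)+\lambda(\mathcal T))$.*

By a diagonal argument, $\check\gamma_{m_n}$ and $\tilde\gamma_{m_n}$ are consistent if $m_n\to\infty$ slowly enough. As is usual with identification at infinity, the permissible speed depends on tail behavior.

### 4.2 Asymptotic Distribution

For inference in the logistic case, interference must be small relative to sampling error.

**Assumption C.** The families $\mathcal D$ and $\mathcal T$ share no dyad, $N:=N(\mathcal T)\asymp N(\mathcal D)$, and $\sqrt N\{\eta(\mathcal D)+\eta(\mathcal T)\}\to0$.

W.p.a.1, $\hat\theta:=(\hat\beta,\hat\gamma)$ solves $\sum_{H\in\mathcal D\cup\mathcal T}\psi_H(b,r)=0$, where $\psi_H$ is defined as follows. For $H\in\mathcal D$, it is the gradient of the summand in (3.1), followed by a zero. For $H\in\mathcal T$, its only nonzero entry is the last:

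$$\widehat{(t_1t_2)}_H(b)-S\hat B_H(b)-\exp(r)\,S\,\widehat{(Bt_3)}_H(b).$$

Let $\hat G:=\sum_H\nabla\psi_H(\hat\theta)$, $\hat\Omega:=\sum_H\psi_H(\hat\theta)\psi_H(\hat\theta)'$ and $\hat\Sigma:=\hat G^{-1}\hat\Omega(\hat G^{-1})'$.

**Theorem 4.2.** *Under A1–A4, B and C, $\hat\theta-\theta=O_p(N^{-1/2})$, and $\hat\Sigma^{-1/2}(\hat\theta-\theta)$ converges in distribution to a standard normal vector.*

The proof is in Appendix C. It does not require the network to be weakly dependent, because the statistics we use nearly coincide with functions of disjoint sets of shocks.

## 5 Illustration: Spatial Networks

We now consider designs of the type studied by Leung (2019) and Leung and Moon (2019). Agents are the points of a Poisson process of fixed positive intensity on a cube of volume $n$ in $\mathbb R^d$, $d\ge2$. Their distances $D_{ij}$ are observed. They carry observed i.i.d. attributes $X_i$, which have compact support and are independent of positions. Let

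$$Z_{ij}'\beta=-\beta_1D_{ij}+w(X_i,X_j)'\beta_2,\qquad\beta_1>0,$$

where $w$ is known, symmetric and continuous. We assume that no nonzero linear combination of $w(X_1,X_2)$ is almost surely of the form $h(X_1)+h(X_2)$, since the fixed effects would absorb it.

In **Design 1** all dyads are feasible. In **Design 2** dyads with $D_{ij}>1$ are infeasible. Expected degrees are bounded in both.

**Theorem 5.1.** *Suppose A1–A3 hold conditionally on positions, attributes and fixed effects. The following statements hold, with the limits in the assumptions understood in probability.*

*(i) In Design 1, A4 holds and there are admissible families of both kinds and every order. Hence $\beta$ is identified, and so is $\gamma$ if $F$ is known. The fixed effects may depend arbitrarily on all covariates.*

*(ii) Suppose also that, given all positions and attributes, the $A_i$ are independent, with densities bounded below by a fixed positive constant on a fixed interval, however short. Then A5(ii) holds for every sufficiently negative $v$. Hence $\beta$ and $\gamma$ are identified with $F$ unknown, and $F$ is identified on a half-line.*

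*(iii) In Design 2 with $F=\Lambda$ and $\gamma\ge0$, Assumptions A4, B and C hold with $N\asymp n$. Hence $\hat\theta$ is $\sqrt n$-consistent and asymptotically normal. The upper bound on $g$ is not needed here, so $g(C_{ij})=\gamma C_{ij}$ is allowed.*

The proof is in Appendix D. In Design 1 it uses detours of length of order $R_n$, where $R_n\to\infty$ and $R_n^d=o(\log n)$. For logistic shocks and $\gamma\ge0$, this gives the rate $O_p(\exp(-\beta_1R_n))$, which is slower than any power of $n$. The results for Design 1 should therefore be read primarily as identification results.

## 6 Conclusions

Transitivity can be separated from degree heterogeneity in one sparse network, without a model of equilibrium selection and without a parametric shock distribution. Extreme covariates do two jobs in the argument. They isolate a three-agent game that has an outcome unaffected by selection, and they turn long ties into repeated measurements of its fixed effects.

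Several questions remain. We do not cover normal shocks, unobserved positions, or externalities that depend on degrees. If $g$ is unrestricted, we recover only $g(1)$. The probes are rare configurations, and we have not studied finite-sample performance or optimal rates in Design 1.

# Supplementary Appendix

Appendix A compares our method with GLX. Appendix B proves the identification and consistency results, Appendix C the asymptotic distribution, and Appendix D the results for spatial networks. Implicit constants may depend on the order $m$ unless stated otherwise.

## A Comparing with GLX

The point identification argument of GLX compares link patterns such as $\{12,34\}$ and $\{13,24\}$ among four agents, conditional on the absence of the diagonal links $14$ and $23$. They give conditions under which the log odds reveal a linear index in $\theta$.

Model (1.1) alone does not determine these odds. Take $n=4$ and $g$ strictly increasing. By the first step in the proof of Theorem 2.2, each pattern is an equilibrium together with the complete network with positive probability. A selection rule can then favor either pattern at the expense of the other.

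**Pros.** We obtain point identification with $F$ unknown, where GLX obtain an outer set. We need no restriction on selection, and no weak dependence of the network for estimation.

**Cons.** We need distant or infeasible dyads and bounded fixed effects, and we treat only common-friend externalities. The bounds of GLX apply to general network statistics and need no tail condition.

## B Proofs of Theorems 2.1, 2.2 and 4.1 (Identification and Consistency)

**Lemma B.1 (Three-agent game).** *In every solution of (2.1), $T$ equals the indicator $T^\circ$ of the event in (2.2) with $r=\gamma$. If $\gamma\ge0$, then $S$ equals $S^\circ:=\mathbf 1\{\epsilon_1\le u_1,\ \epsilon_2\le u_2,\ \epsilon_3>u_3+\gamma\}$.*

*Proof.* If $(Y_1,Y_2,Y_3)=(1,1,0)$, then (2.1) reads $\epsilon_1\le u_1$, $\epsilon_2\le u_2$, $\epsilon_3>u_3+\gamma$. Together with permutations, this gives $T\le T^\circ$ and $S\le S^\circ$.

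If at most one link is present, all products in (2.1) vanish, so $\epsilon_e\le u_e$ for at most one $e$. If all three are present, then $\epsilon_e\le u_e+\gamma$ for every $e$. In both cases $T^\circ=0$, so $T=T^\circ$.

Finally, if $\gamma\ge0$ and $S^\circ=1$, then (2.1) forces $Y_1=Y_2=1$, and then $Y_3=0$. ∎

Let $Y_f^\circ:=\mathbf 1\{\epsilon_f\le u_f\}$, and form $O_s^\circ$ and $M_s^\circ$ from these variables. For a probe $H$, let $\xi_H$ collect the pairs $(O_s,M_s)$ and the core outcomes. The core outcomes are $Y_e$ for a dyad core, and $T$ for a triangle core, together with $S$ if $\gamma\ge0$. Define $\xi_H^\circ$ in the same way from the variables marked $\circ$. It depends only on the shocks of the dyads in $H$. Call either vector *informative* if its two indicators sum to one for every detour.

**Lemma B.2 (Coupling).** *Suppose A1–A3 hold and $H$ belongs to an admissible family.*

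*(i) Each informative value of $(O_s^\circ,M_s^\circ)_s$ has probability $\asymp\pi(H)$.*

*(ii) Let $\chi_H$ indicate that $\xi_H\ne\xi_H^\circ$ and that at least one of the two is informative. Then $\mathbb E\chi_H\lesssim\pi(H)\eta(H)$, under any selection rule.*

*Proof.* By A1, $F(u)\lesssim\exp(u)$ on $\mathbb R$, while $F(u)\asymp\exp(u)$ and $1-F(u)\asymp1$ for $u\le3K$. For each detour, $\zeta_{ik}+\zeta_{lj}-\zeta_{kl}=\zeta_{ij}-\Delta_s'\beta$ is bounded. Hence $\mathbb EO_s^\circ\asymp\mathbb EM_s^\circ\asymp\exp(\zeta_{kl})$, and (i) follows by independence.

For (ii), call a dyad $f$ *open* if $\epsilon_f\le u_f+K$. This has probability $\lesssim\exp(\zeta_f)$, and $f$ is open whenever $Y_f=1$ or $Y_f^\circ=1$. Define two events:

- $E_1$: in every detour, either the middle dyad is open or both outer dyads are open.
- $E_2$: some triangle that meets $H$ and is not contained in $H$ has all its dyads outside $H$ open.

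As in (i), $P(E_1)\lesssim\pi(H)$. The union bound gives $P(E_2)\lesssim\eta(H)$. The events are independent, because $E_1$ involves only shocks in $H$ and $E_2$ only shocks outside $H$.

Suppose $E_2$ fails, and let $\{i,j\}\in H$ have a common friend $k$ in the observed network. The dyads $ik$ and $jk$ are open, so the triangle on $i,j,k$ must lie in $H$. It is therefore the core. It follows that $C_f=0$, and hence $Y_f=Y_f^\circ$, for every $f\in H$ that is not in a triangle core. It also follows that a triangle core solves (2.1). By Lemma B.1, $\xi_H=\xi_H^\circ$.

If either vector is informative, then $E_1$ occurs. Thus $\chi_H\le\mathbf 1_{E_1}\mathbf 1_{E_2}$, which proves (ii). ∎

**Lemma B.3 (Sums over probes).** *Suppose A1–A3 hold and $\mathcal H$ is admissible. Write $N=N(\mathcal H)$ and $\eta=\eta(\mathcal H)$. Let the functions $f_H(\xi;\vartheta)$ vanish unless $\xi$ is informative, and be uniformly bounded and uniformly Lipschitz in $\vartheta$ near $\theta$. If $\hat\vartheta\to\theta$ in probability, then*

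$$\sum_H\{f_H(\xi_H;\theta)-f_H(\xi^\circ_H;\theta)\}=O_p(N\eta),\tag{B.1}$$

$$\frac1N\sum_H\{f_H(\xi_H;\hat\vartheta)-\mathbb Ef_H(\xi_H^\circ;\theta)\}=O_p(N^{-1/2}+\eta+\|\hat\vartheta-\theta\|).\tag{B.2}$$

*Proof.* The sum in (B.1) is bounded in absolute value by a constant times $\sum_H\chi_H$, whose mean is $\lesssim N\eta$.

The vectors $\xi_H^\circ$ are independent because probes share no dyad. By Lemma B.2(i), $\sum_Hf_H(\xi_H^\circ;\theta)$ therefore has variance $\lesssim N$.

The number of informative $\xi_H$ has mean $\lesssim N(1+\eta)$. So replacing $\theta$ by $\hat\vartheta$ changes the sum by $O_p(N\|\hat\vartheta-\theta\|)$. These three bounds give (B.2). ∎

**Lemma B.4 (Identification equation).** *Suppose A1–A3 hold and $\mathcal H$ is admissible. Fix a polynomial $P$, and let $W$ be 1 or a core outcome. Then, uniformly over $H\in\mathcal H$,*

$$\mathbb E[W^\circ\hat P_H^\circ(\beta)]=\rho(H)\{q_W(u)P(t)+O(\delta(\mathcal H))\}.\tag{B.3}$$

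*If $\hat\beta$ is consistent, then*

$$\langle W,P\rangle_{\mathcal H}=\int q_WP\,d\nu_{\mathcal H}+O_p(\lambda(\mathcal H)+\|\hat\beta-\beta\|).\tag{B.4}$$

*Proof.* Write $\Psi:=F/(1-F)$. For a detour of $e=\{i,j\}$,

$$\frac{\mathbb EO_s^\circ}{\mathbb EM_s^\circ}=\frac{\Psi(u_{ik})\Psi(u_{lj})}{\Psi(u_{kl})}=\exp(u_{ik}+u_{lj}-u_{kl}+x_s),\qquad |x_s|\le3\delta(\mathcal H).$$

Since $u_{ik}+u_{lj}-u_{kl}+\Delta_s'\beta=u_e$, we have $\mathbb E[\omega_s(\beta)O_s^\circ]=t_e\exp(x_s)\,\mathbb EM_s^\circ$. The detours and the core involve disjoint shocks, $\prod_s\mathbb EM_s^\circ=\rho(H)$, and $t_e\le\bar t$. This proves (B.3) for monomials, and linearity gives the general case.

For (B.4), apply (B.2) and (B.3) to the numerator and denominator of $\langle W,P\rangle_{\mathcal H}$, and use $\sum_H\rho(H)\asymp N(\mathcal H)$. ∎

**Proof of Theorem 4.1.** *Part (i).* Write $N=N(\mathcal D)$. The gradient of a summand in (3.1) at $\beta$ is

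$$\tilde\Delta_H\,\frac{\omega_2M_1O_2-\omega_1O_1M_2}{\omega_1+\omega_2},$$

where $\omega_s=\omega_s(\beta)$. By the proof of (B.3), both $\omega_2M_1^\circ O_2^\circ$ and $\omega_1O_1^\circ M_2^\circ$ have mean $\rho(H)\{t_e+O(\delta(\mathcal D))\}$. So (B.2) gives $\nabla\mathcal L(\beta)=O_p(N\lambda(\mathcal D))$.

On the unit ball around $\beta$, the matrix $-\nabla^2\mathcal L$ dominates a positive constant times $\sum_H(M_1O_2+O_1M_2)\tilde\Delta_H\tilde\Delta_H'$. By (B.2), Lemma B.2(i) and A4, its smallest eigenvalue is at least $c_1N$ w.p.a.1, for some $c_1>0$. On that ball,

$$\mathcal L(b)-\mathcal L(\beta)\le\|\nabla\mathcal L(\beta)\|\,\|b-\beta\|-c_1N\|b-\beta\|^2/2.$$

By concavity, w.p.a.1 the maximizer exists, is unique, and lies within $2\|\nabla\mathcal L(\beta)\|/(c_1N)$ of $\beta$.

*A step common to (ii) and (iii).* The function $Q$ is continuous. It is strictly decreasing in $r$: for $r<r'$, the difference $Q(u;r)-Q(u;r')$ is at least the probability that

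$$\epsilon_1-u_1\le\min\{0,r\},\qquad \epsilon_2-u_2\le\min\{0,r\},\qquad r<\epsilon_3-u_3\le r',$$

which is positive.

Fix $\kappa>0$. It suffices to show that, for all large $m$ and each $r\in[-K,K]$ with $|r-\gamma|\ge\kappa/2$, the integrand in (3.2) or (3.3) equals $\mathbf 1\{r<\gamma\}$ w.p.a.1. Indeed, by Fubini's theorem and bounded convergence, the set of such $r$ at which equality fails then has Lebesgue measure $o_p(1)$. The estimation error is thus at most $\kappa/2+o_p(1)$.

*Part (ii).* The core indices lie in a compact set that does not depend on $m$ or $n$. On this set, for $|r-\gamma|\ge\kappa/2$, the difference $Q(u;r)-Q(u;\gamma)$ has the sign of $\gamma-r$ and absolute value at least some $c_2>0$.

The functions $t\mapsto Q(\log t;r)$, $|r|\le K$, are equicontinuous on $[0,\bar t]^3$. For all large $m$, their Bernstein polynomials therefore approximate them uniformly within $c_2/2$. By (B.4),

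$$\langle1,P_{m,r}\rangle_{\mathcal T_1}-\langle T,1\rangle_{\mathcal T_1}=\int\{P_{m,r}(t)-Q(u;\gamma)\}\,d\nu_{\mathcal T_1}+o_p(1),$$

which has the sign of $\gamma-r$ w.p.a.1.

*Part (iii).* Since $u_e\le3K$, the overlap condition implies $\exp x\le\bar t$ on $I$. Hence $0\le L_x\le1$ on $[0,\bar t]$.

Fix $\kappa_1>0$. There are $\alpha\in(0,1)$ and $\kappa_2>0$, not depending on $m$, such that for all $x\in I$,

$$\frac{(\exp u-\exp x)^2}{\bar t^{\,2}}\ \begin{cases}\ge\alpha&\text{if }|u-x|\ge\kappa_1,\\ \le\alpha/6&\text{if }|u-x|<\kappa_2.\end{cases}$$

Thus $L_x\le(1-\alpha)^{m/2}$ when $|u-x|\ge\kappa_1$, and $L_x\ge(1-\alpha/2)^{m/2}$ when $|u-x|<\kappa_2$. Because $(1-\alpha/6)^3\ge1-\alpha/2$, the same two bounds hold for $L^*$, with $\max_e|u_e-v|$ in place of $|u-x|$.

Let $\mu_x$ be the probability measure proportional to $L_x\sum_\ell d\nu_{\mathcal D_\ell}$. By A5(ii), for large $n$,

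$$\mu_x(|u-x|\ge\kappa_1)\le\frac1{c(\kappa_2)}\Big(\frac{1-\alpha}{1-\alpha/2}\Big)^{m/2}.\tag{B.5}$$

The same bound holds for the mass that $\mu^*\propto L^*\sum_\ell d\nu_{\mathcal T_\ell}$ places on $\{\max_e|u_e-v|\ge\kappa_1\}$. For fixed $m$, the normalizing constants of these measures are bounded away from zero. So (B.4) gives

$$\hat F_m(x)=\int F\,d\mu_x+o_p(1),\qquad\hat Q_m=\int Q(u;\gamma)\,d\mu^*+o_p(1).$$

Given $\kappa_3>0$, choose $\kappa_1$ by continuity of $F$ and $Q$, and then choose $m_0$ by (B.5). For every even $m\ge m_0$ and every $x\in I$, w.p.a.1,

$$|\hat F_m(x)-F(x)|\le\kappa_3,\qquad|\hat Q_m-Q(v,v,v;\gamma)|\le\kappa_3.$$

This proves the claim for $\hat F_m$.

For $|r-\gamma|\ge\kappa/2$, the difference $\varphi(F(v),F(v+r))-Q(v,v,v;\gamma)$ has the sign of $\gamma-r$ and is bounded away from zero. The function $\varphi$ is uniformly continuous on bounded sets. For small enough $\kappa_3$, the integrand in (3.2) therefore equals $\mathbf 1\{r<\gamma\}$ w.p.a.1.

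*Part (iv).* Integrating (3.4) gives

$$\int(t_1t_2-q_SB)\,d\nu_{\mathcal T}=\exp(\gamma)\int q_SBt_3\,d\nu_{\mathcal T}.$$

The last integral is bounded away from zero because the core indices are bounded. The claim follows from (B.4) and part (i). ∎

**Proof of Theorem 2.1.** Take two sequences of models that differ in a component of $\beta$, in $\gamma$, or, under A5(ii), in $F(x)$ for some $x\in I$. Let $\kappa$ be one third of the absolute difference. By Theorem 4.1, with $m$ large enough for both, the corresponding estimator lies within $\kappa$ of the true value w.p.a.1 under each sequence. These two events are disjoint. ∎

**Proof of Theorem 2.2.** We show that the convex set of distributions generated by selection rules, studied in general by Beresteanu, Molchanov and Molinari (2011), has full dimension. Let $\vartheta=(b,r)$ range over a compact neighborhood of $\theta$ on which $r>0$. Equilibria exist by Tarski's fixed point theorem.

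*Step 1: pairs of networks that can both be equilibria.* Call two networks $y\subsetneq y'$ *adjacent* if $C_e(y')>C_e(y)$ for every $e\in y'\setminus y$. Put $a_e(y):=Z_e'b+rg_0(C_e(y))$, so that $a_e(y)\le a_e(y')$ for all $e$. Both networks are equilibria exactly when

- $\epsilon_e\le a_e(y)$ for $e\in y$;
- $a_e(y)<\epsilon_e\le a_e(y')$ for $e\in y'\setminus y$;
- $\epsilon_e>a_e(y')$ for $e\notin y'$.

For adjacent networks, this event $E_{yy'}$ has probability at least some $c_3>0$, uniformly in $\vartheta$ and $Z$.

*Step 2: adjacency connects all networks.* Given $y$, let $U$ be the set of absent links $e$ with $C_e(y)=n-2$. Both ends of such a dyad are linked to everyone else, so $U$ is a matching. Let $y'$ be the complete network with $U$ removed.

Take $e\in y'\setminus y$. Neither end of $e$ is covered by $U$, so $C_e(y')=n-2>C_e(y)$. Thus $y$ equals $y'$ or is adjacent to it. Every link of $y'$ has at least $n-4\ge1$ common friends, so the empty network is adjacent to $y'$. Hence we may fix a spanning tree of adjacent pairs on the set of all $\Gamma$ networks.

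*Step 3: changing the selection rule.* Let $p(\vartheta,Z)\in\mathbb R^\Gamma$ be the distribution of $Y$ under uniform selection. It is continuous, because each network is an equilibrium on a box of shocks with continuous endpoints, and $F$ is continuous. The vector $p(\theta,Z)-p(\vartheta,Z)$ sums to zero. It therefore has a unique representation $\sum x_{yy'}(\mathbf 1_y-\mathbf 1_{y'})$ over the edges of the tree, with coefficients linear in that vector. For $\vartheta$ close enough to $\theta$, we have $|x_{yy'}|\le c_3/\Gamma^2$ for all edges and all $Z$.

Modify uniform selection under $\vartheta$ as follows. For each tree edge, on the event $E_{yy'}$, add $x_{yy'}/P(E_{yy'})$ to the probability of selecting $y$ and subtract it from that of $y'$. Each equilibrium starts with probability at least $1/\Gamma$ and undergoes fewer than $\Gamma$ changes, each of size at most $1/\Gamma^2$. The result is a valid selection rule, and it generates $p(\theta,Z)$. ∎

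## C Proof of Theorem 4.2 (Asymptotic Distribution)

By Theorem 4.1, $\hat\theta$ is consistent. Let $\psi_H^\circ$ be $\psi_H$ computed from $\xi_H^\circ$. These vectors are independent over $\mathcal D\cup\mathcal T$ and uniformly bounded. Since $\delta=0$, (B.3), (3.4) and the proof of Theorem 4.1(i) give $\mathbb E\psi_H^\circ(\theta)=0$ exactly. Put

$$G_n:=N^{-1}\sum_H\mathbb E\nabla\psi_H^\circ(\theta),\qquad\Omega_n:=N^{-1}\sum_H\mathbb E\psi_H^\circ(\theta)\psi_H^\circ(\theta)'.$$

Both matrices are bounded, by Lemma B.2(i).

The matrix $G_n$ is block triangular. Its first diagonal block is uniformly negative definite by A4. Its last diagonal entry is $-\exp(\gamma)N^{-1}\sum_{H\in\mathcal T}\rho(H)q_SBt_3$, which is bounded away from zero. Hence $G_n^{-1}$ is bounded.

The matrix $\Omega_n$ is block diagonal. Its first block is uniformly positive definite by Lemma B.2(i) and A4. For the last entry, consider the event that $S^\circ=0$, that the detours of dyads 1 and 2 have $O^\circ=1$, and that the detour of dyad 3 has $M^\circ=1$. This event has probability $\asymp\pi(H)$. On it, the last entry of $\psi_H^\circ(\theta)$ is a product of two weights $\omega_s(\beta)$, which is bounded away from zero. Hence $\Omega_n^{-1}$ is bounded.

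By (B.1) and Assumption C,

$$N^{-1/2}\sum_H\psi_H(\theta)=N^{-1/2}\sum_H\psi_H^\circ(\theta)+o_p(1).$$

By (B.2), $N^{-1}\sum_H\nabla\psi_H(\hat\vartheta)-G_n=o_p(1)$ for any consistent $\hat\vartheta$, and $\hat\Omega/N-\Omega_n=o_p(1)$. A row-by-row mean value expansion of the estimating equation gives

$$\sqrt N(\hat\theta-\theta)=-G_n^{-1}N^{-1/2}\sum_H\psi_H^\circ(\theta)+o_p(1).$$

Every subsequence has a further subsequence on which $(G_n,\Omega_n)$ converges to a pair of nonsingular matrices $(G,\Omega)$. The Lindeberg condition holds because the summands are bounded and $N\to\infty$. Along this subsequence, $\sqrt N(\hat\theta-\theta)$ is asymptotically normal with mean zero and variance $G^{-1}\Omega(G^{-1})'$, and $N\hat\Sigma$ converges in probability to the same matrix. The theorem follows. ∎

## D Proof of Theorem 5.1 (Spatial Networks)

We verify countably many conditions, each in probability. Every subsequence then has a further subsequence along which they hold almost surely. The earlier theorems apply conditionally along it, and bounded convergence gives the unconditional statements.

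**Part (i): construction.** Fix the kind and order of the probe, and let $q$ be its total number of detours. Take $R=R_n\to\infty$ with $R^d=o(\log n)$, and let $\mathbf e$ be the first coordinate vector. Form a template by placing the core agents at fixed distinct points and, for $s=1,\dots,q$, placing $k_s$ at $(-1)^ssR\,\mathbf e$ and $l_s$ at the opposite point.

Divide the region into cubic cells of side $2(q+2)R$, discarding any remainder, and center a copy of the template in each. Fix a small tolerance $\sigma\le1/20$. Call a cell *good* if it contains exactly one agent within $\sigma$ of each template point and no other agent. Each good cell contributes one probe.

Cells are good independently, each with probability $\exp(-O(R^d))=n^{-o(1)}$. There are $n^{1-o(1)}$ cells. The number of good cells therefore has mean $n^{1-o(1)}$, and its ratio to its mean tends to one in probability.

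In a good cell, $D_{k_sl_s}=2sR+O(1)$, while $D_{ik_s}$ and $D_{l_sj}$ equal $sR+O(1)$. Hence the contrasts $\Delta_s$ are bounded, the detour indices tend to $-\infty$, and $\pi(H)\asymp\exp\{-\beta_1q(q+1)R\}$ uniformly over probes. It follows that $N(\mathcal H)=n^{1-o(1)}$ w.p.a.1.

**Exposure.** A triangle that meets $H$ has at least two agents in the probe. Suppose the third is also in the probe and the triangle is not contained in $H$. Then the triangle has a dyad outside $H$ that involves a detour agent, and this dyad has length at least $R-O(1)$. There are boundedly many such triangles, so they contribute $O(\exp(-\beta_1R))$.

Otherwise the third agent $k$ lies outside the cell, at distance at least $R$ from the probe. These triangles contribute at most a constant times $\sum_{i\text{ in the probe}}\sum_{k\text{ outside}}\exp(-2\beta_1D_{ik})$. Given the contents of the cell, the agents outside it still form a Poisson process. The conditional mean of this sum is therefore

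$$\lesssim\int_{\|x\|\ge R}\exp(-2\beta_1\|x\|)\,dx\lesssim\exp(-\beta_1R).$$

Since the sizes $\pi(H)$ are comparable, Markov's inequality gives $\eta(\mathcal H)=O_p(\exp(-\beta_1R))$. The family is admissible.

**Rank.** For $\mathcal D$, place $i$ at $0$ and $j$ at $\mathbf e$. In the template, $D_{kl}-D_{ik}-D_{lj}$ equals $1$ for the first detour and $-1$ for the second. So the first coordinate of $\tilde\Delta_H$ has absolute value at least $2-12\sigma>1$.

The other coordinates equal $V_1-V_2$, where

$$V_s:=w(X_{k_s},X_{l_s})-w(X_i,X_{k_s})-w(X_{l_s},X_j).$$

Given $(X_i,X_j)$, the vectors $V_1$ and $V_2$ are i.i.d. Thus $V_1-V_2$ has mean zero, and it is independent of positions.

Suppose $b'(V_1-V_2)=0$ almost surely. Then $b'V_1$ is degenerate given $(X_i,X_j)$. Fixing a typical value of this pair gives $b'w(X_k,X_l)=h_1(X_k)+h_2(X_l)$ almost surely. By symmetry, both functions can be replaced by their average, so $b=0$.

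Hence the mean of $\tilde\Delta_H\tilde\Delta_H'$ in a good cell is block diagonal and uniformly positive definite. These matrices are bounded and independent across good cells, and the sizes are comparable. Assumption A4 follows from Chebyshev's inequality.

**Part (ii).** Let the densities be at least $c_4>0$ on $[a_0-a,a_0+a]$. Fix a support point $x_0$ of the attributes, and put $\bar u:=w(x_0,x_0)'\beta_2+2a_0$. Take any $v<\bar u-K$.

Choose lengths $D_1,\dots,D_J>0$ such that every $x\in I$ is within $a/8$ of some $\bar u-\beta_1D_\ell$. Any sufficiently long and fine grid will do, so $a_0$ need not be known. Construct $\mathcal D_\ell$ and $\mathcal T_\ell$ as in part (i), with a core dyad of length $D_\ell$ and an equilateral core of side $D_\ell$, respectively. Require in addition that the core attributes lie in a fixed neighborhood of $x_0$. This multiplies the probability of a good cell by a positive constant, so the families remain admissible.

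Take this neighborhood and $\sigma$ so small that each core index $\zeta_e$ is within $a/8$ of $\bar u-2a_0-\beta_1D_\ell$. None of these choices depends on $m$. For $x\in I$ and the matching $\ell$, every core dyad then satisfies $|x-\zeta_e-2a_0|\le a/4$.

For either kind of core, the equations $A_i+A_j=x-\zeta_{ij}$ have a solution with all coordinates within $3a/8$ of $a_0$. If each core effect is within $\min\{\kappa,a\}/2$ of this solution, all core indices $u_e$ are within $\kappa$ of $x$. Given the covariates, this has probability at least

$$c_0(\kappa):=(c_4\min\{\kappa,a\})^3.$$

Because the detour indices tend to $-\infty$, we have $\rho(H)=(1+o(1))\prod_s\exp(u_{k_sl_s})$, uniformly over probes. These products involve no core effect. Condition on the covariates and on the effects of the family's detour agents. The products are then fixed and comparable across probes, while the events above are independent and still have probability at least $c_0(\kappa)$. By Chebyshev's inequality, their weighted frequency is at least $c_0(\kappa)/2$ w.p.a.1.

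Apply this to rational $\kappa$ and to a countable dense set of $x\in I$ that contains $v$. This gives A5(ii) with $c(\kappa)=c_0(\kappa/4)/2$, which does not depend on $m$. As $v$ varies, the intervals $I$ cover $(-\infty,\bar u)$.

**Part (iii).** Use planar templates. For $\mathcal D$, take two squares of side $0.9$ that share the core dyad. For $\mathcal T$, take an equilateral triangle of side $0.9$ with a square erected outward on each side. In both templates, the dyads of $H$ have length $0.9$ and all other pairs are at least $0.9\sqrt2$ apart.

Take $\sigma=0.04$ and cells of side $10$, and assign half of the cells to each family. In a good cell, the dyads of $H$ are feasible and every other dyad involving a probe agent is infeasible. Hence $\eta(H)=0$. Moreover, no dyad of $H$ can have a common friend outside the core, so $\xi_H=\xi_H^\circ$ without any bound on $g$. That bound was used only in Lemma B.2(ii).

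Good cells have a fixed positive probability and $\pi(H)\asymp1$. Thus $N(\mathcal D)\asymp N(\mathcal T)\asymp n$ w.p.a.1. The first coordinate of $\tilde\Delta_H$ is a nonconstant continuous function of the positions in the tolerance balls, so it has a positive second moment. The rank argument of part (i) then gives A4. Assumptions B and C hold, and Theorem 4.2 applies. ∎
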